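\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
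\newcommand{\SO}{\mathbf{SO}}
\newcommand{\PSO}{\mathbf{PSO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\HSpin}{\mathbf{HSpin}}
\newcommand{\ty}[1]{\mathbf{#1}}

\begin{document}

\title[Rationality of inner forms]{Stably Cayley groups and the rationality
of inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a reductive group $G$ over a field of characteristic zero is stably
Cayley, then every inner form of $G$, over every extension field, is a stably
rational variety. Borovoi, Kunyavski\u\i, Lemire and Reichstein asked whether
the converse holds for split $G$.

We prove the converse for every split reductive group, and for every
semisimple group, that has no factor of type $\ty A_n$, $\ty C_{2n+1}$,
$\ty E_6$ or $\ty F_4$. More precisely, if such a group is not stably Cayley,
then it has an inner form with non-trivial $R$-equivalence. Some restriction
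on the type is necessary: among the simple groups of types $\ty B$, $\ty C$,
$\ty D$, $\ty E_7$, $\ty E_8$ and $\ty G_2$, the converse fails exactly for
$\PSp_{2n}$ with $n\ge3$ odd.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$ with algebraic closure
$\kbar$, and reductive groups are connected. Following Lemire, Popov and
Reichstein \cite{LPR}, we call a reductive $k$-group $G$ {\em stably Cayley}
if, for some $r\ge0$, the group $G\times\Gm^r$ is birationally isomorphic to
its Lie algebra, equivariantly for conjugation.

An equivariant map can be twisted by a torsor. Hence, if $G$ is stably Cayley,
then every inner form of $G_K$ is stably $K$-rational, for every field
extension $K/k$. Borovoi, Kunyavski\u\i, Lemire and Reichstein
\cite[Remark 1.9]{BKLR} asked whether this consequence characterizes the
stably Cayley groups among the split reductive groups. In other words, when
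all inner forms of $G$ are stably rational, is a Cayley map always the reason?
Comparing two known results shows that the answer depends on the type.

\begin{example}\label{ex.PSp}
Let $n\ge3$ be odd. Merkurjev \cite{Mer} proved that every absolutely simple
adjoint group of type $\ty C_n$ is stably rational. On the other hand,
$\PSp_{2n}=\Sp_{2n}/\{\pm1\}$ is not stably Cayley, even over $\kbar$; see
\cite[Theorem 1.28]{LPR}.
\end{example}

Our main theorem gives a positive answer for a large class of groups. It also
shows that stable rationality may be replaced by much weaker conditions, whose
definitions are recalled in Section~\ref{sect.prelim}.

\begin{theorem}\label{thm.main1}
Let $G$ be a reductive $k$-group whose radical $\Rad(G)$ is split. Assume that
each simple factor of $G_\kbar$ is of type $\ty B_n$ $(n\ge2)$, $\ty C_n$ $(n$
even$)$, $\ty D_n$ $(n\ge4)$, $\ty E_7$, $\ty E_8$ or $\ty G_2$. Then the
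following conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $G$ is stably Cayley;
\item for every extension $K/k$, every inner form of $G_K$ is stably rational;
\item for every extension $K/k$, every inner form of $G_K$ is retract rational;
\item for every extension $K/k$, every inner form $G'$ of $G_K$ satisfies
$G'(K)/R=1$;
\item $(G/\Rad(G))_\kbar$ is a direct product of groups $\SO_m$, $\Sp_{2n}$
and $\ty G_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.simple}
Let $G$ be an absolutely simple $k$-group that is not of type $\ty A_n$,
$\ty E_6$ or $\ty F_4$. Then the inner forms of $G$ over all extension fields
are stably rational if and only if $G$ is stably Cayley or $G$ is a form of
$\PSp_{2n}$ with $n\ge3$ odd.
\end{corollary}

The substance of Theorem~\ref{thm.main1} is the implication
(d)~$\Longrightarrow$~(e). To prove it we need a non-rational inner form for
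each minimal group that violates (e). We write $\HSpin_{2n}$ for a half-spin
group and put $\PSO_{2n}=\SO_{2n}/\{\pm1\}$. We denote by
$\Spin(m_1,\dots,m_w)$ the preimage of $\SO_{m_1}\times\dots\times\SO_{m_w}$
in $\Spin_{m_1+\dots+m_w}$.

\begin{theorem}\label{thm.main2}
Let $k$ be algebraically closed, and let $G$ be one of the following groups:
\begin{enumerate}[\upshape(a)]
\item $\PSO_{2n}$ $(n\ge4$ even$)$, $\HSpin_{2n}$ $(n\ge6$ even$)$, or any
simple group of type $\ty E_7$ or $\ty E_8$;
\item $\Spin_m$ $(m\ge7)$, or $\Spin(m_1,\dots,m_w)$, where $w\ge2$ and each
$m_j$ is $5$ or at least $7$;
\item $\PSO_{2n}$ $(n\ge5$ odd$)$;
\item $\PSp_{2n}$ $(n\ge4$ even$)$.
\end{enumerate}
Then there are a purely transcendental extension $K/k$ and an inner form $G'$
of $G_K$ such that $G'(K)/R\ne1$.
\end{theorem}

Several of the simple cases of Theorem~\ref{thm.main2} have a long history.
The first non-rational spinor groups are due to Platonov \cite{Pla}, and the
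first non-rational adjoint groups, of outer type $\ty D_n$ with $n$ odd, to
Merkurjev \cite{Mer}. Adjoint examples of inner type were found by Gille
\cite{Gil97} in type $\ty D_4$, by Berhuy, Monsurr\`o and Tignol \cite{BMT} in
types $\ty C_n$ and $\ty D_n$ with $n$ divisible by $4$, and by Bhaskhar
\cite{Bha} for quadratic forms in arbitrary powers of the fundamental ideal.
We do not use these results, since a single argument covers the whole list.

In Theorem~\ref{thm.main1}, the equivalence of (a) and (e) also follows from
the classification of stably Cayley semisimple groups by Borovoi and
Kunyavski\u\i\ \cite{BK}. For the types considered here, we obtain it without
having to show that any lattice fails to be quasi-permutation. For an
individual simply connected group, Sawant \cite{Saw} has proved that retract
rationality is equivalent to the triviality of $R$-equivalence over all
extension fields.

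Our method is to twist $G$ by a finite abelian group $F$ of inner
automorphisms, and to follow the reduction of a rational curve in the twisted
group along a line of monomial valuations. The use of valuations to detect
$R$-equivalence goes back to Platonov; see also Gille's specialization theorem
\cite{Gil04}. Twists of this kind are familiar from the theory of essential
dimension \cite{GR}, and the subgroup used in Section~\ref{sect.chevalley} is
essentially that of Chernousov and Serre \cite{CS}. The examples of
Section~\ref{sect.projective} are close to the generic sums of hermitian forms
studied by Qu\'eguiner-Mathieu and Tignol \cite{QT}.

Section~\ref{sect.prelim} contains two general lemmas on $R$-equivalence. In
Section~\ref{sect.criterion} we prove a criterion, in terms of centralizers,
for a point of a twisted group not to be $R$-trivial. It is applied in
Sections~\ref{sect.chevalley}--\ref{sect.projective} to prove
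Theorem~\ref{thm.main2}. Theorem~\ref{thm.main1} and
Corollary~\ref{cor.simple} are deduced in Section~\ref{sect.proof}.

\begin{remark}
Our answer to the question of \cite{BKLR} is not complete. We do not treat
factors of type $\ty A_n$, $\ty E_6$ or $\ty F_4$, and we treat type $\ty C_n$
with $n$ odd only for simple groups. For $G=\SL_p$ with $p\ge5$ prime, the
question amounts to the stable rationality of the norm one groups of division
algebras of degree $p$, about which we prove nothing.
\end{remark}

\begin{remark}
Theorem~\ref{thm.main1} does give a necessary condition for an arbitrary
reductive group $G$ to satisfy (d). By Lemma~\ref{lem.quotient}, the quotient
of $G_\kbar$ by its radical and by all factors of the excluded types must be a
direct product as in (e).
\end{remark}

\section{Preliminaries on $R$-equivalence}\label{sect.prelim}

Let $G$ be a connected linear algebraic group over a field $K$ of
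characteristic $0$.

\begin{definition}
An element $c\in G(K)$ is {\em $R$-trivial} if there is a $g\in G(K(x))$,
regular at $x=0$ and $x=\infty$, such that $g(0)=c$ and $g(\infty)=1$. The
$R$-trivial elements form a normal subgroup of $G(K)$, and the quotient is
denoted by $G(K)/R$.
\end{definition}

A variety is {\em retract rational} if the identity map of some dense open
subset $U$ factors as $U\to V\to U$, with $V$ open in an affine space. Stably
rational varieties are retract rational. The following fact is standard.

\begin{lemma}\label{lem.retract}
If $G$ is retract rational, then $G(K)/R=1$.
\end{lemma}

\begin{proof}
Let $U\to V\to U$ be as above. Since $V(K)$ is dense in $V$, the set $U(K)$ is
dense in $G$. Given $c\in G(K)$, we can therefore choose $u\in U(K)$ with
$cu\in U(K)$. A line through the images of $u$ and $cu$ in $V$ gives an element
$h\in G(K(x))$ with $h(0)=cu$ and $h(\infty)=u$. Take $g=hu^{-1}$.
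\end{proof}

\begin{lemma}\label{lem.quotient}
Let $G$ be a reductive group over an algebraically closed field $k$, and let
$N$ be a connected normal subgroup. If $G$ satisfies condition {\rm(d)} of
Theorem~\ref{thm.main1}, then so does $G/N$.
\end{lemma}

\begin{proof}
Write $G=HN$, where $H$ is a connected normal subgroup that commutes with $N$.
Let $S$ be a maximal torus of $N$. The group $H\cap N$ is central in $N$, hence
contained in $S$. Thus there is an exact sequence
\[
1\to S\to HS\to G/N\to 1 .
\]
An inner form $Q$ of $(G/N)_K$ is the twist by a torsor under
$(G/N)^\ad=H^\ad$. This group is a direct factor of $G^\ad$ and acts trivially
on $S$. Twisting by the same torsor, we obtain an inner form $G'$ of $G_K$ and
a subgroup of $G'$ which maps onto $Q$ with kernel the split torus $S_K$. By
Hilbert's Theorem 90 the map $G'(K)\to Q(K)$ is surjective. Hence $G'(K)/R=1$
implies $Q(K)/R=1$.
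\end{proof}

\section{Twisting by a finite abelian group}\label{sect.criterion}

In Sections~\ref{sect.criterion}--\ref{sect.projective} the field $k$ is
algebraically closed, and we identify $k$-groups with their groups of
$k$-points.

\subsection{The twisted group}
Let $G$ be a semisimple $k$-group with Lie algebra $\g$, and let
$F\subset G^\ad$ be a finite abelian subgroup. We write $G^F$ for the subgroup
of $G$ fixed by $F$, and $\g=\bigoplus_\chi\g_\chi$ for the decomposition into
weight spaces of $F$.

Choose generators $\chi_1,\dots,\chi_r$ of the character group of $F$. Then
$F$ acts freely on the torus $\Gm^r$ by
\[
f\cdot(s_1,\dots,s_r)=(\chi_1(f)s_1,\dots,\chi_r(f)s_r).
\]
The quotient is again a torus, so the field $K:=k(s_1,\dots,s_r)^F$ is purely
transcendental over $k$. Let ${}_FG$ be the inner form of $G_K$ obtained by
twisting by the $F$-torsor $k(s_1,\dots,s_r)/K$.

The $K$-points of ${}_FG$ are the $F$-equivariant rational maps
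$\Gm^r\dashrightarrow G$. In particular, the constant maps give an inclusion
$G^F\subset{}_FG(K)$. Similarly, the $K(x)$-points of ${}_FG$ are the
equivariant rational maps $\Gm^r\times\Gm\dashrightarrow G$, where $F$ acts
trivially on the last coordinate $x$.

\begin{definition}
Let $N(F)$ be the subgroup of $G^F$ generated by the groups
$G^F\cap(G^{F'})^0$, where $F'$ runs over the subgroups of $F$ with $F/F'$
cyclic. Here the superscript $0$ denotes the identity component.
\end{definition}

\begin{proposition}\label{prop.criterion}
Assume that $\g^F=0$. If $c\in G^F$ is $R$-trivial in ${}_FG(K)$, then
$c\in N(F)$. In particular, if $N(F)\ne G^F$, then ${}_FG(K)/R\ne1$.
\end{proposition}

\subsection{Monomial valuations}
Put $E=k(s_1,\dots,s_r,x)$. By a monomial we mean a Laurent monomial in
$s_1,\dots,s_r,x$. Each monomial $m$ has a {\em weight} $\chi$, defined by
$m(f\cdot p)=\chi(f)m(p)$. Every character of $F$ is the weight of some
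monomial.

Fix real numbers $\gamma_1,\dots,\gamma_r$ that are linearly independent over
$\Q$, and let $\Gamma$ be their $\Q$-span. For $\rho\in\R$ let $v_\rho$ be the
monomial valuation of $E$ with $v_\rho(s_i)=\gamma_i$ and $v_\rho(x)=\rho$.
Thus the value of a polynomial is the least value of a monomial occurring in
it. This valuation is $F$-invariant, and $v_\rho(h)$ is a continuous function
of $\rho$ for each $h\in E^\times$. Denote the valuation ring by $O_\rho$.
There are two cases.

If $\rho\notin\Gamma$, then distinct monomials have distinct values. Every
$h\in E^\times$ has a {\em leading term} $am$, where $a\in k^\times$ and $m$ is
a monomial. The residue field is $k$.

If $\rho\in\Gamma$, then the monomials of value $0$ form an infinite cyclic
group. Let $y$ be its generator in which $x$ has positive exponent. The
residue field is $k(y)$.

\begin{lemma}\label{lem.integral}
Assume that $\g^F=0$. Then every $g\in{}_FG(K(x))\subset G(E)$ lies in
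$G(O_\rho)$ for all $\rho\in\R$.
\end{lemma}

\begin{proof}
First note that no weight space $\g_\chi$ contains a non-zero nilpotent element
$e$. Otherwise, by the Jacobson--Morozov theorem, there would be an $h\in\g$
with $[h,e]=2e$. The component $h_0$ of $h$ in $\g^F$ would then satisfy
$[h_0,e]=2e$, contrary to $\g^F=0$.

By continuity it suffices to prove the lemma for $\rho\notin\Gamma$. For
$u\in\g\otimes_kE$ let $v_\rho(u)$ be the least value of a coordinate of $u$ in
a $k$-basis of $\g$. Suppose that $u\ne0$ is $F$-equivariant, as a rational map
$\Gm^r\times\Gm\dashrightarrow\g$. Write $u=m(\bar u+u')$, where $m$ is a
monomial, $0\ne\bar u\in\g$ and $v_\rho(u')>0$. By equivariance
$\bar u\in\g_\chi$, where $\chi$ is the weight of $m$. So $\ad(\bar u)$ is not
nilpotent. If $p_j(u)$ denotes the coefficient of degree $j$ in $u$ of the
characteristic polynomial of $\ad(u)$, it follows that
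\begin{equation}\label{eq.spectral}
v_\rho(u)=\min_{j\ge1}\ v_\rho(p_j(u))/j .
\end{equation}
The element $\Ad(g)u$ is again equivariant, and $p_j(\Ad(g)u)=p_j(u)$. Hence
$v_\rho(\Ad(g)u)=v_\rho(u)$ by \eqref{eq.spectral}.

Apply this to $u=me$, where $0\ne e\in\g_\chi$ and $m$ is a monomial of weight
$\chi$. We obtain $v_\rho(\Ad(g)e)=0$. Thus the matrix of $\Ad(g)$ has entries
in $O_\rho$, and the same holds for $g^{-1}$. Since $G$ is semisimple, the
morphism $\Ad\colon G\to\GL(\g)$ is finite. As $O_\rho$ is integrally closed,
we conclude that $g\in G(O_\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.criterion}]
Let $g\in{}_FG(K(x))$ satisfy $g(0)=c$ and $g(\infty)=1$. Embed $G$ as a closed
subvariety of an affine space, and write each non-zero coordinate $h\in E$ of
$g$ as a quotient of two polynomials. There are only finitely many $\rho$ for
which two distinct monomials of one of these polynomials have the same value.
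Call them $\rho_1<\dots<\rho_l$; they belong to $\Gamma$. Let
$I_0,\dots,I_l$ be the complementary open intervals, in increasing order.

For $\rho\in I_j\smallsetminus\Gamma$, the leading term $am$ of a coordinate
$h$ depends only on $j$. By Lemma~\ref{lem.integral} we have $v_\rho(m)\ge0$.
The residue of $h$ is $a$ if $m=1$, and is $0$ otherwise. So the reduction of
$g$ at $v_\rho$ is a point $c_j\in G(k)$ which depends only on $j$. By
equivariance $c_j\in G^F$.

For $\rho\gg0$ the leading term of $h$ comes from the term of lowest order in
its expansion at $x=0$. Here $h$ is regular at $x=0$, and $h(0)$ is a
coordinate of $c$, so it lies in $k$. If $h(0)\ne0$, then it is the leading
term. If $h(0)=0$, then $m\ne1$. Hence $c_l=c$. In the same way, $c_0=1$.

It remains to show that $c_{j-1}^{-1}c_j\in N(F)$ for $j=1,\dots,l$. Let
$\bar g\in G(k(y))$ be the reduction of $g$ at $v_{\rho_j}$. We claim that
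$\bar g$ is regular at $y=0$ and $y=\infty$, and that
\begin{equation}\label{eq.ends}
\bar g(0)=c_j,\qquad \bar g(\infty)=c_{j-1}.
\end{equation}
This can be checked one coordinate at a time. If $v_{\rho_j}(h)>0$, then
$v_\rho(h)>0$ for all $\rho$ near $\rho_j$, and all the residues in question
are $0$. If $v_{\rho_j}(h)=0$, then the residue $\bar h\in k(y)^\times$ is the
quotient of the initial forms of the numerator and denominator of $h$. The
leading term of $h$ on $I_j$ is the term $ay^e$ of lowest order of $\bar h$ at
$y=0$. Since $v_\rho(y)>0$ on $I_j$, Lemma~\ref{lem.integral} gives $e\ge0$.
Thus $\bar h$ is regular at $0$, and $\bar h(0)$ is the corresponding
coordinate of $c_j$. The argument at $y=\infty$ is the same, with $I_{j-1}$ in
place of $I_j$. This proves \eqref{eq.ends}.

Let $F'$ be the kernel of the weight of $y$, so that $F/F'$ is cyclic. Since
$F'$ acts trivially on $k(y)$, equivariance shows that $\bar g$ is a rational
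map from $\mathbb P^1$ to $G^{F'}$. Its image lies in a single connected
component. By \eqref{eq.ends} we get
$c_{j-1}^{-1}c_j\in G^F\cap(G^{F'})^0$, as required.
\end{proof}

In the next two sections $F$ has exponent $2$, and we use the following
observation to compute $N(F)$.

\begin{lemma}\label{lem.two}
Assume that $\g^F=0$. Let $\chi$ be a character of $F$ of order $2$, and put
$S_\chi=(G^{\ker\chi})^0$. Then $S_\chi$ is a torus with Lie algebra $\g_\chi$,
and $G^F\cap S_\chi$ is its $2$-torsion subgroup. If $F$ has exponent $2$, then
these $2$-torsion subgroups generate $N(F)$.
\end{lemma}

\begin{proof}
We have $\Lie(S_\chi)=\g^F\oplus\g_\chi=\g_\chi$ and
$[\g_\chi,\g_\chi]\subset\g^F=0$. As $\g_\chi$ contains no non-zero nilpotent
element, $S_\chi$ is a torus. An element of $F\smallsetminus\ker\chi$ acts on
$\g_\chi$ by $-1$, and hence on $S_\chi$ by inversion. The lemma follows.
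\end{proof}

\section{Proof of Theorem~\ref{thm.main2}(a)}\label{sect.chevalley}

Let $G$ be a simple group of type $\ty D_n$ ($n\ge4$ even), $\ty E_7$ or
$\ty E_8$. Let $T$ be a maximal torus, $X$ its character lattice, and $T[2]$
its $2$-torsion subgroup. Normalize the invariant inner product so that
$(\alpha,\alpha)=2$ for each root $\alpha$.

\begin{proposition}\label{prop.chevalley}
Assume that $(\lambda,\lambda)>1$ for every non-zero $\lambda\in X$. Then there
is a finite abelian subgroup $F\subset G^\ad$ with $\g^F=0$ and $N(F)\ne G^F$.
\end{proposition}

\begin{proof}
In these types $-1$ lies in the Weyl group. Hence a Chevalley involution of
$(G,T)$ is inner. Let it be conjugation by $\theta\in G$. Since $\theta$
inverts $T$, it commutes with $T[2]$. Let $F$ be the image of
$\langle\theta,T[2]\rangle$ in $G^\ad$. This is an abelian group of exponent
$2$, and $\theta\in G^F$.

The character group of $T[2]$ is $X/2X$. By assumption, every non-zero element
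of $2X$ has square length greater than $4$. So no root lies in $2X$. If
$\alpha$ and $\beta$ are roots which are congruent modulo $2X$, then both
$\alpha+\beta$ and $\alpha-\beta$ lie in $2X$. One of these two vectors has
square length at most $4$, so it is $0$. Thus $\beta=\pm\alpha$.

It follows that the weight spaces of $F$ in $\g$ are $\Lie(T)$ and the lines
spanned by $e_\alpha\pm\Ad(\theta)e_\alpha$, where $\alpha$ is a positive root
and $e_\alpha$ is a root vector. None of their weights is trivial, so
$\g^F=0$.

Each non-trivial torus $S_\chi$ of Lemma~\ref{lem.two} is therefore either $T$
or a subtorus of the group $G_\alpha$ generated by the root subgroups of
$\pm\alpha$. Some root has inner product $1$ with $\alpha$, so
$\alpha^\vee(-1)\ne1$ and $G_\alpha\simeq\SL_2$. The only element of order $2$
in $G_\alpha$ is $\alpha^\vee(-1)$, which lies in $T$. By Lemma~\ref{lem.two},
$N(F)\subset T$. Since $\theta\notin T$, we have $N(F)\ne G^F$.
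\end{proof}

The least square length of a non-zero vector of $X$ is $2$ when $G$ is adjoint,
$3/2$ when $G$ is simply connected of type $\ty E_7$, and $\min(2,n/4)$ when
$G=\HSpin_{2n}$. So Proposition~\ref{prop.chevalley} applies to every group in
Theorem~\ref{thm.main2}(a). That part of the theorem now follows from
Proposition~\ref{prop.criterion}. \qed

\section{Proof of Theorem~\ref{thm.main2}(b)}\label{sect.spin}

Let $G=\Spin(m_1,\dots,m_w)$, where we allow $w=1$, and put
$m=m_1+\dots+m_w$. Let $e_1,\dots,e_m$ be an orthonormal basis of $k^m$, viewed
inside the Clifford algebra. Let $B_1,\dots,B_w$ be the blocks into which
$\{1,\dots,m\}$ is divided, with $|B_j|=m_j$. Choose a subset
$I\subset\{1,\dots,m\}$ as follows.
\begin{itemize}
\item If $w=1$, then $I$ has $m$ elements for $m$ even, and $m-1$ elements for
$m$ odd.
\item If $w\ge2$, then $I$ consists of four elements of $B_1$ and two elements
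of $B_2$.
\end{itemize}
We call a subset of $\{1,\dots,m\}$ {\em even} if it meets every block in an
even number of elements. Thus $I$ is even. The subsets of $\{1,\dots,m\}$ form
a group under symmetric difference. Let $\mathcal C$ be the subgroup generated
by $I,B_1,\dots,B_w$.

\begin{lemma}\label{lem.code}
Every non-empty even set $D\in\mathcal C$ has at least $6$ elements.
\end{lemma}

\begin{proof}
Since $I$ and $D$ are even, no block of odd size occurs in an expression for
$D$. If $w=1$, it follows that $D=I$, and $|I|\ge6$ because $m\ge7$.

Let $w\ge2$. Every block of even size has at least $8$ elements, so we may
assume that $I$ occurs in the expression for $D$. Then $|D\cap B_1|$ is either
$4$ or $m_1-4\ge4$, and $|D\cap B_2|$ is either $2$ or $m_2-2\ge6$.
\end{proof}

Let $F$ be the image in $G^\ad$ of the group of diagonal matrices
\[
\varepsilon=\diag(\varepsilon_1,\dots,\varepsilon_m)
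\in\SO_{m_1}\times\dots\times\SO_{m_w}
\quad\text{with}\quad\prod_{i\in I}\varepsilon_i=1 .
\]
A character $\varepsilon\mapsto\prod_{i\in D}\varepsilon_i$ of this group of
matrices is trivial if and only if $D\in\mathcal C$.

The Lie algebra $\g$ has a basis consisting of the products $e_ie_j$, where
$i<j$ lie in the same block. The matrix $\varepsilon$ acts on $e_ie_j$ by
$\varepsilon_i\varepsilon_j$. By Lemma~\ref{lem.code}, these characters are
non-trivial and pairwise distinct. Hence $\g^F=0$, and the non-trivial tori of
Lemma~\ref{lem.two} are the groups
\[
\{a+be_ie_j\mid a^2+b^2=1\}\simeq\Gm .
\]
The $2$-torsion subgroup of each of them is $\{\pm1\}$. Thus $N(F)=\{\pm1\}$.

On the other hand, the product $c=\prod_{i\in I}e_i$ lies in $G$, because $I$
is even. It is fixed by $F$, and $c\ne\pm1$. Hence $N(F)\ne G^F$, and
Proposition~\ref{prop.criterion} applies. \qed

\section{Proof of Theorem~\ref{thm.main2}(c) and (d)}\label{sect.projective}

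\subsection{A family of abelian subgroups}
In the two remaining cases we use subgroups of exponent $4$. Put
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=XZ .
\]
Let $(W,P)$ be one of the following pairs: $W=k^2$ and $P=\langle X,Z\rangle$,
or $W=k^2\otimes k^2$ and
$P=\{f\otimes f'\mid f,f'\in\langle X,Z\rangle\}$. In both cases $P$ consists
of orthogonal matrices whose squares and commutators are $\pm1$. We write
$\langle f,u\rangle\in\{\pm1\}$ for the commutator of $f,u\in P$. It is a
non-degenerate pairing on $P/\{\pm1\}$. The lines $ky$, for $y\in P$, are the
weight spaces for the conjugation action of $P$ on $\Hom(W,W)$, the weight of
$y$ being $\langle\,\cdot\,,y\rangle$.

For $u\in P$ consider the bilinear form $b_u(w,w')=w^{\mathsf t}uw'$ on $W$. An
element $f\in P$ multiplies $b_u$ by $\langle f,u\rangle$. Moreover, since
$y^{\mathsf t}=y^{-1}$ for $y\in P$,
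\begin{equation}\label{eq.skew}
y^{\mathsf t}u+uy=0\quad\Longleftrightarrow\quad y^2\langle y,u\rangle=-1 .
\end{equation}

Given $u_1,\dots,u_l\in P$, let $V=W_1\oplus\dots\oplus W_l$ be the orthogonal
sum of the spaces $W_j=(W,b_{u_j})$. The matrices
\[
\hat f=\diag(\lambda_1f,\dots,\lambda_lf),\qquad
f\in P,\quad\lambda_j^2=\langle f,u_j\rangle,
\]
form a finite $2$-group $\tilde F$ of isometries of $V$. It contains the group
$\Sigma=\{\pm1\}^l$ of sign changes of the summands, and
$\tilde F/\Sigma\simeq P/\{\pm1\}$. Commutators in $\tilde F$ are $\pm1$, so
$F:=\tilde F/\{\pm1\}$ is abelian.

In both of our applications $\tilde F$ lies in $\tilde G=\SO(V)$ or $\Sp(V)$,
and $G=\tilde G/\{\pm1\}$. An element of $\g^F$ commutes with $\Sigma$, so it
preserves each $W_j$. It commutes with $P$ on $W_j$, so it is scalar there.
Being skew-adjoint, it is zero. Thus $\g^F=0$.

If $g\in G^F$ has a lift $\tilde g\in\tilde G$, then taking commutators with
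$\tilde g$ defines a character
\[
\mu(g)\colon F\to\{\pm1\}.
\]
The map $\mu$ is a homomorphism. For $F'\subset F$ let $H_{F'}$ be the identity
component of the preimage of $(G^{F'})^0$ in $\tilde G$. Its Lie algebra is
$\g^{F'}$, and it maps onto $(G^{F'})^0$. Being connected, $H_{F'}$ commutes
with the preimage of $F'$. In particular, $\mu(g)$ is trivial on $F'$ for every
$g\in G^F\cap(G^{F'})^0$.

\subsection{Case $\PSO_{2n}$ $(n\ge5$ odd$)$}
Take $W=k^2$, $l=n$ and
\[
(u_1,\dots,u_n)=(1,\dots,1,X,Z).
\]
The form on $V$ is symmetric. For $f\in P$ we have $\det f=\langle f,J\rangle$,
as one checks on $X$ and $Z$. Hence
\[
\det\hat f=\langle f,XZ\rangle(\det f)^n=\langle f,J\rangle^{n+1}=1,
\]
so $\tilde F\subset\SO(V)$. Consider the homomorphism
\[
\nu\colon G^F\to\{\pm1\},\qquad\nu(g)=\mu(g)(\hat J).
\]
It is non-trivial, because $F\subset G^F$ and $\nu(\hat X)=-1$. We show that it
is trivial on $N(F)$.

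Let $F/F'$ be cyclic. The image of $\Sigma$ in $F/F'$ has order at most $2$.
Now $\Sigma$ acts on $\Hom(W_i,W_j)$ by the character
$\varepsilon_i\varepsilon_j$, and these characters are non-trivial and distinct
for distinct pairs $\{i,j\}$ with $i\ne j$. So there is at most one pair
$\{i,j\}$ for which elements of $\g^{F'}$ can have non-zero off-diagonal
blocks. As $n-2\ge3$, we can choose an index $t\le n-2$ outside this pair.

The group $H_{F'}$ then preserves $W_t$ and acts on it through $\SO(W,b_1)$.
The latter is a torus containing $J$. Therefore every element of $H_{F'}$
commutes with $\hat J$ on $W_t$. Since $\nu(g)$ is a scalar commutator, it can
be computed on $W_t$. Hence $\nu(g)=1$ for all $g\in G^F\cap(G^{F'})^0$.

Thus $N(F)\ne G^F$, and Theorem~\ref{thm.main2}(c) follows from
Proposition~\ref{prop.criterion}. \qed

\subsection{Case $\PSp_{2n}$ $(n\ge4$ even$)$}
Take $W=k^2\otimes k^2$, $l=n/2\ge2$ and
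\[
u_1=\dots=u_{l-1}=J\otimes1,\qquad u_l=1\otimes J .
\]
The form on $V$ is alternating. The element $z=u_1u_l=J\otimes J$ has square
$1$ and commutes with every $u_j$. So $\hat z=\diag(z,\dots,z)$ is an element
of order $2$ of $\tilde F$. Consider the homomorphism
\[
\nu\colon G^F\to\{\pm1\},\qquad\nu(g)=\mu(g)(\hat z).
\]
It takes the value $-1$ on $\hat f$ for $f=1\otimes X$. We show that it is
trivial on $N(F)$.

Suppose that $F/F'$ is cyclic, $g\in G^F\cap(G^{F'})^0$ and $\nu(g)=-1$. Then
$\chi:=\mu(g)$ is a character of order $2$ of the cyclic $2$-group $F/F'$, and
$\chi(\hat z)=-1$. So $\hat z$ generates $F/F'$. As $\hat z^2=1$, we conclude
that $F'=\ker\chi$.

Next, $\chi$ is trivial on $\Sigma$. Indeed, if $l\ge3$, then the sign change
of a single summand has non-zero trace, so it is not conjugate to its negative.
If $l=2$, then $\diag(1,-1)$ is the square of $\hat f$ for $f=1\otimes X$.
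Hence $\chi$ comes from a character $\langle\,\cdot\,,y\rangle$ of $P$, where
$y\in P$. Consequently $\g^{F'}=\g_\chi$ consists of block diagonal matrices
whose blocks are multiples of $y$.

We have $\langle y,u_1\rangle\langle y,u_l\rangle=\langle y,z\rangle=-1$. By
\eqref{eq.skew}, there is a $t\in\{1,l\}$ such that $y$ is not skew-adjoint for
$b_{u_t}$. Then $\g^{F'}$ acts as zero on $W_t$, so $H_{F'}$ acts trivially on
$W_t$. Computing commutators on $W_t$, we find that $\mu(g)=1$. This
contradicts $\nu(g)=-1$.

Thus $N(F)\ne G^F$, and Proposition~\ref{prop.criterion} completes the proof of
Theorem~\ref{thm.main2}. \qed

\section{Proof of Theorem~\ref{thm.main1}}\label{sect.proof}

(a) $\Longrightarrow$ (b). An equivariant birational isomorphism between
$G\times\Gm^r$ and its Lie algebra can be twisted by any $G^\ad$-torsor over
$K$. This shows that $G'\times\Gm^r$ is $K$-rational for every inner form $G'$
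of $G_K$.

\smallskip
(b) $\Longrightarrow$ (c) is clear, and (c) $\Longrightarrow$ (d) is
Lemma~\ref{lem.retract}.

\smallskip
(d) $\Longrightarrow$ (e). Condition (d) is inherited by $G_\kbar$, so we may
assume that $k=\kbar$. By Lemma~\ref{lem.quotient} we may also assume that $G$
is semisimple. Write
\[
G=(G_1\times\dots\times G_s)/C,
\]
where the $G_i$ are simple and simply connected and $C$ is central. For a
subset $A\subset\{1,\dots,s\}$ let $C_A$ be the projection of $C$ to
$\prod_{i\in A}G_i$. The group
\[
G_A:=\Big(\prod_{i\in A}G_i\Big)/C_A
\]
is the quotient of $G$ by a connected normal subgroup. By
Lemma~\ref{lem.quotient} it satisfies (d). So no $G_A$ is on the list of
Theorem~\ref{thm.main2}.

First take $A=\{i\}$. The simple groups of the permitted types that are not on
that list are $\SO_m$ ($m=5$ or $m\ge7$), $\Sp_{2n}$ ($n$ even) and $\ty G_2$.
Here we use the isomorphisms $\Spin_5\simeq\Sp_4$, $\PSp_4\simeq\SO_5$ and
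$\HSpin_8\simeq\SO_8$. Let $O$ be the set of those $i$ for which
$G_{\{i\}}\simeq\SO_{m_i}$. For $i\in O$, identify $G_i$ with $\Spin_{m_i}$ in
such a way that $C_{\{i\}}$ is the kernel $\{\pm1\}$ of the map to
$\SO_{m_i}$. For $i\notin O$ the group $C_{\{i\}}$ is trivial. Thus $C$ is a
subgroup of $\{\pm1\}^O$ which projects onto each factor. Condition (e) will
follow once we show that $C=\{\pm1\}^O$.

Assume the contrary. Then there is a non-empty set $A\subset O$ such that the
character $\prod_{i\in A}\varepsilon_i$ is trivial on $C$. Choose $A$ minimal
with this property. Since $C$ projects onto each factor, $|A|\ge2$. By
minimality, this is the only non-trivial character of $\{\pm1\}^A$ that is
trivial on $C_A$. Hence
\[
C_A=\Big\{(\varepsilon_i)\in\{\pm1\}^A\ \Big|\
\prod_{i\in A}\varepsilon_i=1\Big\}.
\]
This is the kernel of the natural homomorphism from
$\prod_{i\in A}\Spin_{m_i}$ to the spin group of the orthogonal sum. Therefore
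$G_A\simeq\Spin((m_i)_{i\in A})$. This group is listed in
Theorem~\ref{thm.main2}(b), a contradiction.

\smallskip
(e) $\Longrightarrow$ (a). Put $H=G/\Rad(G)$. The Galois group permutes the
simple direct factors of $H_\kbar$. So $H$ is a direct product of groups
$R_{l/k}(H_1)$, where $l/k$ is a finite extension and $H_1$ is an $l$-form of
$\SO_m$ ($m\ge5$), $\Sp_{2n}$ or $\ty G_2$. Every such group $R_{l/k}(H_1)$ is
stably Cayley by \cite[Theorems 1.4 and 1.5]{BKLR}. Hence so is $H$.

By \cite[Theorem 1.3]{BKLR}, a reductive group is stably Cayley if and only if
its character lattice, with the action of the extended Weyl group, is
quasi-permutation. Since $\Rad(G)$ is split, the character lattice of $H$ is a
sublattice of that of $G$ whose quotient is a lattice with trivial action. So
the two lattices are equivalent in the sense of \cite[Section 2]{BKLR}, and $G$
is stably Cayley. \qed

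\begin{proof}[Proof of Corollary~\ref{cor.simple}]
If $G$ is not of type $\ty C_n$ with $n\ge3$ odd, apply
Theorem~\ref{thm.main1}. Otherwise $G$ is a form of $\Sp_{2n}$ or of
$\PSp_{2n}$. In the first case $G$ is stably Cayley by
\cite[Theorem 1.4]{BKLR}, so its inner forms are stably rational. The second
case is Example~\ref{ex.PSp}.
\end{proof}

\end{document}
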